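\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calU}{\mathcal{U}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\cl}[1]{\mathrm{cl}(#1)}
\newcommand{\htop}{h_\mathit{top}}
\newcommand{\per}{\mathrm{Per}}

\begin{document}

\title{A Short Proof of the Entropy Bound for Surface Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E30; Secondary 37B40, 55M20}

\begin{abstract}
A trellis is a finite piece of a homoclinic or heteroclinic tangle.
Collins showed that if a surface homeomorphism has a transverse trellis based at hyperbolic periodic points, then its topological entropy is at least the growth rate of the associated relative Nielsen numbers.
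We prove this by a direct count, which rests on the fact that an orbit meets the closure of a fundamental domain of the stable curves at most twice.
The proof uses no theorem of fixed point theory, and needs neither hyperbolicity nor transversality.
The same count applies to itineraries, and recovers the bound $0.527$ for the trellis which Collins found in the H\'enon family.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a compact surface $M$.
If $f$ has saddle periodic points, then compact pieces $T^U$ and $T^S$ of their unstable and stable curves form a \emph{trellis}.
Slitting $M$ open along $T^U$ gives a surface $X$, with a subset $Y$ lying over $T^S$, and $f$ induces a map $\cut f$ of the pair $(X,Y)$.
The periodic points of $\cut f$ fall into Nielsen classes relative to $Y$.
The growth rate $N_\infty(\cut f)$ of the number of essential classes separated from $Y$ can often be calculated from a picture of the trellis.

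The main result of Collins \cite[Section 3.6]{Col99} is that
\begin{equation}\label{eq:main}
\htop(f)\ge N_\infty(\cut f)
\end{equation}
whenever the trellis is transverse and its periodic points are hyperbolic.
He later gave an algorithm for computing the right-hand side \cite{Col04}, and proved the bound sharp under mild conditions \cite{Col05}.

For ordinary Nielsen numbers the corresponding inequality is due to Ivanov \cite{Iva82}.
Jiang \cite{Jia96} gave a very short proof: periodic orbits which stay close together are joined by short curves, and are therefore Nielsen equivalent.
The obstacle in the relative theory is that these curves may cross $Y$.
Collins overcomes it in three steps.
He quotes from \cite{Col01} an entropy theorem for maps of pairs with a property called \emph{expansive periodicity near $Y$}.
He verifies this property for $\cut f$ by studying how orbits escape from a neighbourhood of the stable curves.
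He then returns from $\cut f$ to $f$ by the theorem that finite-to-one semiconjugacies preserve entropy \cite{Bow71}.
The later account in \cite{Col04} is also based on \cite{Col01}, and we know of no other proof.

Our aim is to prove \eqref{eq:main} without any of these three steps.
We allow nearby orbits to lie on different sides of the trellis, and count the ways in which this can happen.
Near any point the trellis divides the surface into at most four sectors.
The sector occupied at one time determines the sector occupied at the next, except on the closure of $f^{-1}(T^S)\setminus T^S$, and no orbit visits this set more than twice.
So following the sectors for $k$ steps costs a factor of at most $4^3$, however large $k$ is, and this does not affect growth rates.
Hyperbolicity and transversality are never used, and inessential classes are counted along with the essential ones.

Two ingredients are borrowed.
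The passage from short curves to Nielsen equivalence is Jiang's argument.
The device of losing a bounded factor on each of a sequence of long blocks goes back to the work of Misiurewicz and Szlenk on interval maps \cite{MS80}, and its counterpart for piecewise affine maps is Buzzi's multiplicity entropy \cite{Buz97,KR06}.
No result of these papers is assumed.
Beyond elementary topology, the proof needs only the tameness of finite graphs in surfaces.

Section~\ref{sec:periodic} contains the definitions of the quantities in \eqref{eq:main}.
In Section~\ref{sec:trellis} we describe trellises and cutting, and prove the inequality as Theorem~\ref{thm:main}.
The whole argument is in Section~\ref{sec:proof}.
In Section~\ref{sec:example} we treat the H\'enon trellis.

\section{Relative Periodic Points and Entropy}
\label{sec:periodic}

This section consists of definitions.
Let $Y$ be a closed subset of a compact surface $X$, and let $F:X\to X$ be continuous with $F(Y)\subset Y$.
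We write $I=[0,1]$, and $\per_n(F)$ for the set of fixed points of $F^n$.

\subsection{Regions and Itineraries}

\begin{definition}[Itineraries]
A \emph{region} is a component of $X\setminus Y$.
Let
$$X_n=\{x\in X: F^j(x)\notin Y \text{ for } 0\le j<n\}.$$
The \emph{itinerary of length $n$} of $x\in X_n$ is the word $R_0\ldots R_{n-1}$, where $R_j$ is the region containing $F^j(x)$.
The number of words which occur is denoted $W_n(F)$.
\end{definition}

A periodic orbit which meets $Y$ is contained in $Y$, so $\per_n(F)\setminus Y\subset X_n$.

\subsection{Relative Nielsen Numbers}

The next definition is that of \cite[Section 2.3]{Col99}.

\begin{definition}[Nielsen equivalence]
Points $x,y\in\per_n(F)$ are \emph{Nielsen equivalent} if there are a set $J\subset I$ and curves $\alpha_j:I\to X$ from $F^j(x)$ to $F^j(y)$, indexed by $j$ modulo $n$, such that $\alpha_j^{-1}(Y)=J$ and $F\circ\alpha_j$ is homotopic to $\alpha_{j+1}$, with fixed endpoints, through maps $(I,J)\to(X,Y)$.
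If such curves exist with $y=x$ and $J\ne\emptyset$, then $x$ is \emph{related to $Y$}.
Otherwise it is \emph{separated from $Y$}.

A class is \emph{essential} if its fixed point index under $F^n$ is nonzero.
The number of essential classes separated from $Y$ is denoted $N_n(F)$, and
$$N_\infty(F)=\limsup_{n\to\infty}\frac1n\log N_n(F).$$
\end{definition}

We shall estimate a larger and more elementary quantity.
Let $K_n(F)$ be the supremum of the sizes of sets of pairwise inequivalent points of $\per_n(F)\setminus Y$.
Constant curves, with $J=I$, show that periodic points in $Y$ are related to $Y$.
Hence
\begin{equation}\label{eq:NK}
N_n(F)\le K_n(F).
\end{equation}
The equivalences which we construct below all have $J=\emptyset$.

\subsection{Entropy}

We use the original definition \cite{AKM65}, which agrees with the usual definitions by separated sets.

\begin{definition}[Topological entropy]
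Let $f$ be a continuous self-map of a compact space $M$.
For an open cover $\calU$, let $c(\calU,n,f)$ be the least number of sets $\bigcap_{j=0}^{n-1}f^{-j}(U_j)$, with $U_j\in\calU$, needed to cover $M$.
Then
$$\htop(f)=\sup_\calU\lim_{n\to\infty}\frac1n\log c(\calU,n,f).$$
\end{definition}

\section{Trellises}
\label{sec:trellis}

From now on $M$ is a compact surface, possibly with boundary, with a fixed metric, and $f$ is a homeomorphism of $M$.

\subsection{Trellises and Stars}

\begin{definition}[Trellis]
A \emph{trellis for $f$} is a pair $T=(T^U,T^S)$ of subsets of $M\setminus\partial M$, each a union of finitely many disjoint compact arcs, such that $T^U\cap T^S$ is finite and
$$f(T^S)\subset T^S,\qquad f^{-1}(T^U)\subset T^U.$$
The points of $T^U\cap T^S$ are the \emph{vertices} of $T$.
\end{definition}

In \cite{Col99} each arc must also carry a marked periodic point, which we shall not need.
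We allow $T^U$ and $T^S$ to meet tangentially or at their endpoints, so trellises with and without free ends are both included.

\begin{definition}[Star]
A \emph{star} at $z\in M$ is an open neighbourhood $D$ of $z$ which can be identified with a round open disc centred at $z$ in such a way that each of $D\cap T^U$ and $D\cap T^S$ is a union of at most two radii.
For $z\in\partial M$ we take instead a half-disc disjoint from $T^U\cup T^S$.
\end{definition}

It is a standard consequence of the Schoenflies theorem that a finite graph embedded in a surface is tame, that is, polygonal in suitable local coordinates (see \cite[Chapter 10]{Moi77}).
Applying this to $T^U\cup T^S$, we see that there are arbitrarily small stars at every point.

\subsection{Cutting}

Let $X$ be the compact surface obtained by slitting $M$ along $T^U$, so that each arc opens into a boundary circle.
Let $q:X\to M$ be the map which closes the slits, and let $Y=q^{-1}(T^S)$.
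The map $q$ takes a dense open set $X^\circ$ homeomorphically onto $M\setminus T^U$.
The preimage of a star at $z$ is a pair of half-discs if $z$ is an interior point of an arc of $T^U$, one half-disc if $z$ is an endpoint, and a copy of the star if $z\notin T^U$.

\begin{definition}[Sector]
A \emph{sector} of a star $D$ is a component of $q^{-1}(D\setminus T^S)$.
\end{definition}

Sectors are path-connected and disjoint from $Y$.
We shall use two properties of a star $D$.
\begin{enumerate}
\item[(S1)] Each component of $q^{-1}(D)$ is simply connected.
\item[(S2)] $D$ has at most four sectors.
\end{enumerate}
The first follows from the description above.
The second holds because $q^{-1}(D\setminus T^S)$ contains a dense copy of $D\setminus(T^U\cup T^S)$, which has at most four components.

Since $f$ maps $M\setminus T^U$ into itself, $q^{-1}\circ f\circ q$ is defined on $X^\circ$.
Each $x\in X$ has arbitrarily small neighbourhoods which meet $X^\circ$ in a connected set.
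The limit values of this map at $x$ therefore form a nonempty connected set.
They lie in the finite set $q^{-1}(f(q(x)))$, so there is just one.
Thus the map extends continuously to $X$.
The extension is the \emph{cut map} $F=\cut f$, and it satisfies $q\circ F=f\circ q$ and $F(Y)\subset Y$.

\subsection{The Entropy Bound}
\label{sec:proof}

Let $E=f^{-1}(T^S)\setminus T^S$ be the set of points which are about to enter $T^S$.

\begin{lemma}
\label{lem:twice}
For each $z\in M$ there are at most two $j\ge0$ with $f^j(z)\in\cl{E}$.
\end{lemma}

\begin{proof}
The sets $S_j=f^{-j}(T^S)$ increase with $j$, and each is a finite disjoint union of arcs.
We have $f^j(z)\in\cl{E}$ exactly when $z\in\cl{S_{j+1}\setminus S_j}$.
For any $k$, the sets $S_{j+1}\setminus S_j$ with $j<k$ are pairwise disjoint, and each is a finite union of nondegenerate intervals in the one-manifold $S_k$.
A point of a one-manifold lies in the closures of at most two disjoint nondegenerate intervals.
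\end{proof}

\begin{lemma}
\label{lem:count}
Let $\delta>0$ and $k\ge1$.
There is an open cover $\calU$ of $M$ such that, for every $n$, the set $X_n$ is a union of at most $64^{\lceil n/k\rceil}c(\calU,n,f)$ sets $P$ with the following property:
for each $0\le j<n$, the set $F^j(P)$ lies in one sector of a star of diameter less than $\delta$.
\end{lemma}

\begin{proof}
For each $z\in M$ choose stars $D_r(z)$ at $f^r(z)$ of diameter less than $\delta$, in the order $r=k-1,\ldots,0$, so small that
\begin{enumerate}
\item[(a)] $f(D_r(z))\subset D_{r+1}(z)$ if $r<k-1$, and
\item[(b)] $D_r(z)\cap E=\emptyset$ if $f^r(z)\notin\cl{E}$.
\end{enumerate}
Let $\calU=\{D_0(z):z\in M\}$.
Cover $M$ by $c(\calU,n,f)$ sets of the form $V=\bigcap_{j=0}^{n-1}f^{-j}(D_0(z_j))$, and fix one of them.

Write each time $0\le j<n$ as $j=ik+r$ with $0\le r<k$.
The values of $i$ divide the times into $\lceil n/k\rceil$ blocks.
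Put $\Delta_j=D_r(z_{ik})$, so that $f^j(V)\subset\Delta_j$ by (a).
If $x\in X_n\cap q^{-1}(V)$, then $F^j(x)$ lies in some sector $\Sigma_j$ of $\Delta_j$.
We sort these points $x$ into sets $P$ according to the sequence $(\Sigma_0,\ldots,\Sigma_{n-1})$.
It remains to count the sequences.

Suppose that $j$ and $j+1$ are in the same block and that $\Delta_j$ misses $E$.
Then $f(\Delta_j\setminus T^S)\subset\Delta_{j+1}\setminus T^S$.
So the connected set $F(\Sigma_j)$ lies in a single sector of $\Delta_{j+1}$, and $\Sigma_j$ determines $\Sigma_{j+1}$.
By (b) and Lemma~\ref{lem:twice}, at most two of the stars $\Delta_j$ in a block meet $E$.
Hence all the sectors in a block are determined by the first one and those at two further times at most, these times being independent of $x$.
By (S2) there are at most $4^3=64$ possibilities for each block.
\end{proof}

\begin{theorem}
\label{thm:main}
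Let $f$ be a homeomorphism of a compact surface, and let $T$ be any trellis for $f$.
Then
$$\limsup_{n\to\infty}\frac1n\log K_n(\cut f)\le\htop(f)
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log W_n(\cut f)\le\htop(f).$$
In particular, $\htop(f)\ge N_\infty(\cut f)$.
\end{theorem}

\begin{proof}
By compactness there is $\eta>0$ such that every subset of $M$ of diameter less than $2\eta$ lies in a star.
Choose $0<\delta<\eta$ so that $f$ takes sets of diameter less than $\delta$ to sets of diameter less than $\eta$.
Fix $k$, apply Lemma~\ref{lem:count}, and let $x$ and $y$ lie in the same set $P$.
For $0\le j<n$, join $F^j(x)$ to $F^j(y)$ by a curve $\alpha_j$ in the sector given by the lemma.
These curves avoid $Y$, so $x$ and $y$ have the same itinerary of length $n$.

Suppose also that $x,y\in\per_n(F)$, and read indices modulo $n$.
The curves $F\circ\alpha_j$ and $\alpha_{j+1}$ have the same endpoints, and their projections to $M$ each have diameter less than $\eta$.
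They therefore lie in one component of $q^{-1}(D)$ for some star $D$, and by (S1) they are homotopic with fixed endpoints.
So $x$ and $y$ are Nielsen equivalent, with $J=\emptyset$.

Since $\per_n(F)\setminus Y\subset X_n$, it follows that both $K_n(F)$ and $W_n(F)$ are at most $64^{\lceil n/k\rceil}c(\calU,n,f)$.
Their growth rates are thus at most $\htop(f)+(\log64)/k$, and we let $k\to\infty$.
The last assertion follows from \eqref{eq:NK}.
\end{proof}

\section{An Example}
\label{sec:example}

Because Theorem~\ref{thm:main} counts itineraries too, it can be applied without finding any periodic points.
We illustrate this on the principal example of \cite{Col99}.
The projections $\pi_R$ below are homology versions of the cohomology projections in that paper.

\begin{example}[The type-$3$ trellis]
Let $M$ be the sphere, and let $T^U$ and $T^S$ be single arcs crossing at ten vertices.
Number the vertices $v_0,\ldots,v_9$ along $T^S$.
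Suppose that the signs of the crossings alternate, and that the order along $T^U$ is
$$v_0,\ v_9,\ v_6,\ v_5,\ v_4,\ v_3,\ v_2,\ v_7,\ v_8,\ v_1.$$
Let $f$ be a homeomorphism with this trellis which fixes $v_0$ and maps $v_9\mapsto v_5\mapsto v_3\mapsto v_1$.
Collins found this configuration numerically for the H\'enon map $(x,y)\mapsto(\frac32-x^2-\frac45y,\,x)$, which extends to the sphere by fixing infinity.
We show that every such $f$ has entropy greater than $0.527$.

The map $f^{-1}$ takes the unstable arc from $v_0$ to $v_1$ onto the one from $v_0$ to $v_3$, which contains $v_6$ and $v_4$.
So $f(v_6)$ and $f(v_4)$ are vertices.
As $f$ preserves the order on $T^S$, they are $v_4$ and $v_2$ respectively.
Let $\sigma_i$ be the component of $Y$ lying over the stable arc from $v_i$ to $v_{i+1}$.
Then
$$F(\sigma_0\cup\sigma_2)\subset\sigma_0,\qquad F(\sigma_4)\subset\sigma_2,\qquad F(\sigma_6\cup\sigma_8)\subset\sigma_4.$$
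The surface $X$ is a disc.
Since the signs alternate, these five arcs have all their endpoints on the same side of the slit.
The order of the endpoints shows that there is a region $A$ between $\sigma_0$ and $\sigma_8$, a region $B$ between $\sigma_8$ and $\sigma_6$, and a region $C$ between $\sigma_6$, $\sigma_4$ and $\sigma_2$.

By excision, $H_1(X,Y;\mathbb{Z}/2)$ is the direct sum of the groups $H_1(R\cup Y,Y;\mathbb{Z}/2)$ over the regions $R$.
Let $\pi_R$ be the corresponding projections.
As $X$ is a disc, the class of a curve with endpoints in $Y$ depends only on the components which it joins, and is nonzero exactly when they differ.
Write $[i,j]$ for the class of a curve from $\sigma_i$ to $\sigma_j$, and put
$$a=[0,8],\quad b=[8,6],\quad c=[6,4],\quad d=[4,2],\quad e=[2,6].$$
Here $a$ belongs to the summand of $A$, $b$ to that of $B$, and $c,d,e$ to that of $C$.
We have
$$F_*a=F_*e=a+b+c,\qquad F_*c=d,\qquad F_*d=a+b+e.$$
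Thus each arrow $u\to u'$ of the directed graph
$$a\to a,\quad a\to c,\quad c\to d,\quad d\to a,\quad d\to e,\quad e\to a,\quad e\to c$$
satisfies $\pi_RF_*u=u'$, where $R$ is the region of $u'$.
A walk starting at $a$ gives a word $R_0\ldots R_{n-1}$ in $A$ and $C$.
Distinct walks give distinct words, since arrows with the same source lead to different regions.

We claim that each of these words is an itinerary.
Call a curve a \emph{passage} through $R$ if its endpoints lie in $Y$ and the rest of it lies in $R$.
By uniform continuity, a curve with endpoints in $Y$ contains only finitely many passages joining different components of $Y$, and its class is the sum of their classes.
Start with a passage $\gamma_0$ through $A$ in the class $a$, so that
$$\pi_{R_{n-1}}F_*\cdots\pi_{R_1}F_*[\gamma_0]\ne0.$$
By linearity, $F\circ\gamma_0$ contains a passage $\gamma_1$ through $R_1$ with $\pi_{R_{n-1}}F_*\cdots\pi_{R_2}F_*[\gamma_1]\ne0$.
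Continuing, we find a passage $\gamma_j$ through $R_j$ in $F\circ\gamma_{j-1}$ for each $0<j<n$.
An interior point of $\gamma_{n-1}$ comes from a point of $\gamma_0$ with the required itinerary.

The directed graph is strongly connected, and its adjacency matrix has characteristic polynomial $\lambda(\lambda^3-\lambda^2-2)$.
The largest root exceeds $1.695$, so Theorem~\ref{thm:main} gives $\htop(f)>\log1.695>0.527$.
\end{example}

\section{Further Study}

The conjecture at the end of \cite{Col99} asks, among other things, for the entropy bound for trellis maps which need not be invertible.
In the proof of Theorem~\ref{thm:main}, invertibility was used only for Lemma~\ref{lem:twice}.
Suppose that $f$ is merely continuous, with $f(T^S)\subset T^S$ and $f^{-1}(T^U)\subset T^U$, and let $m_k$ be the greatest number of visits to $\cl{E}$ made by an orbit segment of length $k$.
Then Lemma~\ref{lem:count} holds with $4^{m_k+1}$ in place of $64$, so the theorem remains true whenever $m_k/k\to0$.
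We do not know whether \eqref{eq:main} holds for every continuous trellis map.

\end{document}
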